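\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\lhdeq}{\trianglelefteqslant}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Compatibility of large powers of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finite groups are compatible if they are the quotients of one finite group by two isomorphic normal subgroups. We determine exactly when two finite groups have compatible direct powers, and show that all sufficiently large powers are then compatible. In particular, the necessary condition of Sims is asymptotically sufficient. The classification extends to paired subconstituents with subnormal point stabilisers. Without passing to powers, we prove that two transitive nilpotent groups occur as paired subconstituents if and only if they have the same degree.
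\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Apart from the free groups in one proof, every group below is finite. Groups of prime order count as simple, and $c_S(G)$ is the number of composition factors of $G$ isomorphic to the simple group $S$. If $\Delta$ is a set of isomorphism types of simple groups, a \emph{$\Delta$-group} is a group with all composition factors in $\Delta$. We write $O_\Delta(G)$ for the largest normal $\Delta$-subgroup of $G$, and $O^\Delta(G)$ for the smallest normal subgroup whose quotient is a $\Delta$-group. Groups $L_+$ and $L_-$ are \emph{compatible} if some group $G$ has isomorphic normal subgroups $H_+$ and $H_-$ with $G/H_\pm\cong L_\pm$.

\begin{theorem}\label{T1}
For groups $L_+$ and $L_-$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The direct powers $L_+^n$ and $L_-^n$ are compatible for some $n\ge1$.
\item They are compatible for all sufficiently large $n$.
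\item For some $n\ge1$, they have composition series with the same factors in the same order.
\item The following hold, where $\Delta$ ranges over the sets that omit at least one composition factor of $L_+$:
\begin{enumerate}[{\rm (a)}]
\item $c_S(L_+)=c_S(L_-)$ for every simple group $S$;
\item $L_+/O_\Delta(L_+)$ and $L_-/O_\Delta(L_-)$ have isomorphic simple subnormal subgroups;
\item $O^\Delta(L_+)$ and $O^\Delta(L_-)$ have isomorphic simple quotients.
\end{enumerate}
\end{enumerate}
\end{theorem}

The notion comes from permutation groups. Transitive groups $L_+$ and $L_-$ are called compatible if they are paired subconstituents of a finite transitive group or, equivalently, the out- and in-local actions of a finite arc-transitive digraph. By~\cite[Theorem~3.1]{GGLV2}, this happens if and only if some group $G$ has isomorphic subgroups $H_+$ and $H_-$ on whose cosets it induces $L_+$ and $L_-$. For regular groups this is the definition above.

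We deduce Theorem~\ref{T1} from a result about transitive groups with subnormal point stabilisers. These are the transitive subgroups of iterated wreath products of regular groups. They include all regular groups and all transitive nilpotent groups. If $L$ acts on $\Omega$, then $L^n$ is taken to act coordinatewise on $\Omega^n$.

\begin{theorem}\label{T2}
Let $L_\pm$ be transitive groups with subnormal point stabilisers $A_\pm$. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $L_+^n$ and $L_-^n$ are compatible for some $n\ge1$.
\item $L_+^n$ and $L_-^n$ are compatible for all sufficiently large $n$.
\item The following hold, where $\Delta$ ranges over the sets that omit at least one composition factor of $L_+$:
\begin{enumerate}[{\rm (A)}]
\item $c_S(L_+)-c_S(A_+)=c_S(L_-)-c_S(A_-)$ for every simple group $S$;
\item $L_+/O_\Delta(L_+)$ and $L_-/O_\Delta(L_-)$ have isomorphic simple subnormal subgroups;
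\item the groups $M_\pm=O^\Delta(L_\pm)$ have normal subgroups $N_\pm$ containing $M_\pm\cap A_\pm$ such that $M_+/N_+$ and $M_-/N_-$ are simple and isomorphic.
\end{enumerate}
\end{enumerate}
\end{theorem}

Sometimes we can also settle the case $n=1$. Call normal series $1=K_0^\pm\le\cdots\le K_\ell^\pm=L_\pm$ of transitive groups \emph{parallel} if two conditions hold for each $i$. First, the orbits of $K_i^+$ and $K_i^-$ have the same length. Second, the two factors $K_i^\pm/K_{i-1}^\pm$ are either $p$-groups for the same prime $p$, or direct powers of the same nonabelian simple group. Trivial factors are allowed.

\begin{theorem}\label{T3}
Let $L_\pm$ be transitive groups with subnormal point stabilisers, all of whose abelian chief factors have prime order. Then $L_+$ and $L_-$ are compatible if and only if they have parallel normal series. In particular, two transitive nilpotent groups are compatible if and only if they have the same degree.
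\end{theorem}

The problem of determining the compatible pairs was posed by Giudici, Glasby, Li and Verret~\cite[Problem~1.1]{GGLV2}. Their bound on the number of composition factors of order $p$ in a completely reducible group~\cite{GGLV1} was proved in order to treat quasiprimitive pairs, building on Knapp~\cite{Knapp}. They single out the regular case as being of independent interest, and show that a group is compatible with the direct product of the factors of any of its subnormal series~\cite[\S3]{GGLV2}.

The classical necessary condition is due to Sims (see~\cite[Lemma~4.1]{Quirin} and~\cite{DV1}): compatible abstract groups have subnormal series with the same factors in the same order. Ding and Verret~\cite{DV1} showed that it is not sufficient, and found further necessary conditions. Theorem~\ref{T1} shows that every pair satisfying the condition of Sims has compatible large powers. In~\cite{DV2}, Ding and Verret gave a sufficient condition in terms of normal series, and deduced that abstract nilpotent groups of the same order are compatible. Theorem~\ref{T3} extends this from regular actions to arbitrary transitive ones.

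Our results fall short of a full solution in two respects. We say nothing about point stabilisers that are not subnormal, and we do not determine the least admissible $n$. In particular, we do not decide whether $\alt(4)$ and $\CC_{12}$ are compatible~\cite[Problem~20.21]{Kourovka}, although we show that their $n$th powers are compatible for every $n\ge2$.

Section~\ref{S2} contains two tools. One constructs a group $G$ from suitable normal series, using a lemma of Gasch\"utz. The other extracts parallel series from $G$ by the method of radicals used in~\cite{DV1}. Section~\ref{S3} gives examples, and Section~\ref{S4} contains the proofs of the theorems. The main point is that the $n$ coordinates of $L^n$ can climb through chief series of $L$ at different speeds. Conditions (B) and (C) allow this process to be started and finished on both sides in step, and (A) allows it to be kept running. We end with the form that Theorem~\ref{T1} takes for soluble groups.

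\section{Preliminaries}\label{S2}

If $B$ is subnormal in $C$, put $d_S(B,C)=c_S(C)-c_S(B)$. This is the number of factors isomorphic to $S$ in any composition series from $B$ to $C$. For a simple group $S$, let $R_S(G)$ be $O_p(G)$ if $S$ has prime order $p$. If $S$ is nonabelian, let $R_S(G)$ be generated by the subnormal subgroups of $G$ isomorphic to $S$. In the second case $R_S(G)$ is a direct power of $S$, because distinct components commute.

\begin{lemma}\label{L1}
Let $A$ be subnormal in $L$, and let $N\lhdeq L$.
\begin{enumerate}[{\rm (a)}]
\item $d_S(A,NA)=d_S(N\cap A,N)$ for every simple group $S$.
\item If $d_S(A,L)=0$ for all $S\notin\Delta$, then $O^\Delta(L)=O^\Delta(A)$.
\item Suppose that $A$ is core-free. If $d_S(A,NA)=0$ for all $S\notin\Delta$, then $N\le O_\Delta(L)$. In particular, $S$ is a composition factor of $L$ if and only if $d_S(A,L)>0$.
\item If $N'/N$ is a product of minimal normal subgroups of $L/N$, each a direct power of $S$, then $NA\lhdeq N'A$, and $N'A/NA$ is a direct power of $S$.
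\item $R_S(L)\cap A=R_S(A)$ for every simple group $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from $NA/N\cong A/(N\cap A)$.

(b) By induction along a subnormal chain, we may assume that $A\lhdeq L$ and that $L/A$ is a $\Delta$-group. Then $O^\Delta(A)\lhdeq L$, and both $L/O^\Delta(A)$ and $A/O^\Delta(L)$ are $\Delta$-groups.

(c) By (a) and (b), the normal subgroup $O^\Delta(N)$ of $L$ lies in $A$, and so is trivial. For the last assertion, take $N=L$ and let $\Delta$ consist of the $S$ with $d_S(A,L)>0$.

(d) By a theorem of Wielandt~\cite[Theorem~2.6]{Isaacs}, a minimal normal subgroup normalises every subnormal subgroup. Hence $N'$ normalises $NA$. The group $N'A/NA$ is a quotient of $N'/N$, which is a direct power of $S$.

(e) We may again assume that $A\lhdeq L$. Clearly $R_S(A)\le R_S(L)\cap A$. The intersection is a normal subgroup of $A$ which is a $p$-group or a direct power of the nonabelian group $S$, as appropriate. So it lies in $R_S(A)$.
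\end{proof}

\begin{lemma}[Gasch\"utz~\cite{Gaschutz}]\label{L2}
Let $\theta\colon X\to Y$ be a surjective homomorphism of finite groups, where $X$ can be generated by $s$ elements. If $y_1,\dots,y_s$ generate $Y$, then $X$ has generators $z_1,\dots,z_s$ with $\theta(z_i)=y_i$ for all $i$.
\end{lemma}

Let $A\le L$. A chain $1=K_0\le K_1\le\cdots\le K_\ell$ of normal subgroups of $L$ is an \emph{admissible series} for $(L,A)$ if $K_\ell A=L$ and $K_{i-1}A\lhdeq K_iA$ for all $i$. Its \emph{factors} are the groups $K_iA/K_{i-1}A$. Deleting every $K_i$ with $K_iA=K_{i-1}A$ leaves an admissible series with the same nontrivial factors. If $A$ is subnormal, then every chief series of $L$ is admissible, by Lemma~\ref{L1}(d).

\begin{proposition}\label{P1}
Suppose that $(L_+,A_+)$ and $(L_-,A_-)$ have admissible series with the same factors in the same order. Then there are a finite group $G$ and surjective homomorphisms $\pi_\pm\colon G\to L_\pm$ with $\pi_+^{-1}(A_+)\cong\pi_-^{-1}(A_-)$. In particular, the groups induced by $L_\pm$ on the cosets of $A_\pm$ are compatible.
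\end{proposition}

\begin{proof}
We use induction on the length of the series. If it is zero, then $A_\pm=L_\pm$, and we take $G=L_+\times L_-$.

Otherwise, write $K_\pm$ for the terms with index $1$, and identify both groups $K_\pm A_\pm/A_\pm$ with one group $U$. Apply the inductive hypothesis to the pairs $(L_\pm/K_\pm,K_\pm A_\pm/K_\pm)$. This gives surjections $\sigma_\pm\colon G_0\to L_\pm/K_\pm$ and an isomorphism $\varphi\colon B_+\to B_-$, where $B_\pm=\sigma_\pm^{-1}(K_\pm A_\pm/K_\pm)$. Put
\[
 E=\{(g,l_+,l_-)\in G_0\times L_+\times L_- : \sigma_+(g)=l_+K_+,\ \sigma_-(g)=l_-K_-\}.
\]
Let $F$ be a free group of finite rank mapping onto $E$. Composing with the projections gives surjections $\rho\colon F\to G_0$ and $\lambda_\pm\colon F\to L_\pm$. If $R=\ker\rho$, then $\lambda_\pm(R)=K_\pm$. The subgroups
\[
 F_\pm=\rho^{-1}(B_\pm)=\lambda_\pm^{-1}(K_\pm A_\pm)
\]
have the same finite index in $F$, so they are free of the same rank $s$.

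The map $\lambda_\pm$ induces a homomorphism $\chi_\pm\colon F_\pm\to U$ with kernel $\lambda_\pm^{-1}(A_\pm)$, and $\chi_\pm(R)=U$. Consequently the homomorphisms $\theta_\pm\colon F_\pm\to B_-\times U$ given by
\[
 \theta_+(x)=(\varphi(\rho(x)),\chi_+(x)),\qquad \theta_-(x)=(\rho(x),\chi_-(x))
\]
are both surjective.

Let $V$ be the intersection of the kernels of all homomorphisms $R\to E$. As $R$ is finitely generated, $V$ has finite index. It is characteristic in $R$, and hence normal in $F$. It lies in the kernel of $F\to E$, so $\lambda_\pm$ and $\theta_\pm$ are trivial on $V$. Put $G=F/V$, and let $\pi_\pm$ be induced by $\lambda_\pm$.

Choose a basis $x_1,\dots,x_s$ of $F_+$. By Lemma~\ref{L2}, the group $F_-/V$ has generators $z_1,\dots,z_s$ with $\theta_-(z_i)=\theta_+(x_i)$. The assignment $x_i\mapsto z_i$ defines a surjection $\psi\colon F_+\to F_-/V$ with $\theta_-\psi=\theta_+$. Comparing first coordinates gives $\psi(R)\le R/V$. For every homomorphism $\beta\colon R/V\to E$, the restriction of $\beta\psi$ to $R$ is trivial on $V$. The kernels of these $\beta$ intersect trivially, so $\psi(V)=1$.

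Thus $\psi$ induces a surjection $F_+/V\to F_-/V$. The two groups have the same order, so it is an isomorphism. Comparing second coordinates shows that it maps $(\ker\chi_+)/V=\pi_+^{-1}(A_+)$ onto $(\ker\chi_-)/V=\pi_-^{-1}(A_-)$.
\end{proof}

\begin{proposition}\label{P2}
Compatible transitive groups with subnormal point stabilisers have parallel normal series.
\end{proposition}

\begin{proof}
Choose surjections $\pi_\pm\colon G\to L_\pm$ such that the preimages $H_\pm$ of the point stabilisers $A_\pm$ are isomorphic. Both $H_+$ and $H_-$ are subnormal in $G$. Choose simple groups $S_1,\dots,S_\ell$ and a normal series $1=G_0<\cdots<G_\ell=G$ with $G_i/G_{i-1}=R_{S_i}(G/G_{i-1})$.

Let $H\in\{H_+,H_-\}$. Applying Lemma~\ref{L1}(e) to $HG_{i-1}/G_{i-1}$ gives
\[
 (H\cap G_i)/(H\cap G_{i-1})=R_{S_i}\bigl(H/(H\cap G_{i-1})\bigr).
\]
By induction on $i$, every isomorphism $H_+\to H_-$ maps $H_+\cap G_i$ onto $H_-\cap G_i$. Put $K_i^\pm=\pi_\pm(G_i)$. The orbits of $K_i^\pm$ have length
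\[
 |K_i^\pm A_\pm:A_\pm|=|G_iH_\pm:H_\pm|=|G_i:G_i\cap H_\pm|,
\]
which does not depend on the sign. Both groups $K_i^\pm/K_{i-1}^\pm$ are quotients of $G_i/G_{i-1}$, so the series are parallel.
\end{proof}

\section{Examples}\label{S3}

\begin{example}\label{Ex1}
The groups $\alt(4)^n$ and $\CC_{12}^n$ are compatible for every $n\ge2$. The first has a normal series with $n$ factors $\CC_2^2$ followed by one factor $\CC_3^n$. For the second, index the coordinates modulo $n$ and start from the trivial subgroup. At step $t$, for $1\le t\le n$, double the order of the subgroups in coordinates $t$ and $t+1$. Each step has factor $\CC_2^2$, and after $n$ steps we reach $\CC_4^n$. Now apply Proposition~\ref{P1}.
\end{example}

The next example shows that the least $n$ in Theorem~\ref{T1} is unbounded. For $r=6$, the pair is the one shown to be incompatible in~\cite{DV1}.

\begin{example}\label{Ex2}
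Let $r\ge5$ and $T=\alt(r)$. Put
\[
 L_+=(T^r\rtimes T)\times\CC_{r+1},\qquad L_-=T^{r+1}\rtimes\CC_{r+1},
\]
where both semidirect products are the natural wreath products. Each group has a composition series whose first $r+1$ factors are $T$, followed by the factors of $\CC_{r+1}$. By Theorem~\ref{T1}, all large powers are compatible.

Suppose that $L_+^n$ and $L_-^n$ are compatible, and consider the first nontrivial terms of parallel series. Every minimal normal subgroup of $L_-^n$ is isomorphic to $T^{r+1}$, so both terms are isomorphic to $T^{j(r+1)}$ for some $j\ge1$. The nonabelian minimal normal subgroups of $L_+^n$ are its $n$ base groups $T^r$. Hence $j(r+1)=kr$ for some $k\le n$, and therefore $n\ge r+1$.
\end{example}

\begin{example}\label{Ex3}
Neither (b) nor (c) can be omitted from Theorem~\ref{T1}. The groups $\alt(4)$ and $\sym(3)\times\CC_2$ satisfy (a) and (b), but have no common simple quotient. The group $\Aut(\alt(6))$ and a double cover $2.\sym(6)$ with derived subgroup $2.\alt(6)$ satisfy (a) and (c). Their only simple subnormal subgroups are $\alt(6)$ and $\CC_2$ respectively.
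\end{example}

Finally, the obvious analogue of Theorem~\ref{T1}(iii) is not sufficient for permutation groups.

\begin{example}\label{Ex4}
Let $W$ be the Sylow $2$-subgroup of $\alt(4)$. Let $L_+=\alt(4)\wr\CC_2$ act on the $36$ cosets of the core-free subgroup $\CC_2\times W$. The chain
\[
 \CC_2\times W\lhdeq\CC_2\times\alt(4)\lhdeq W\times\alt(4)\lhdeq\alt(4)^2\lhdeq L_+
\]
has factors of orders $3,2,3,2$. So does a composition series of the regular group $L_-=\sym(3)\times\sym(3)$. However, the socle of $L_+$ is a $2$-group and that of $L_-$ is a $3$-group. Condition (B) fails for $\Delta=\emptyset$, so no powers are compatible.
\end{example}

\section{Proofs of the theorems}\label{S4}

Until \S\ref{Abstract}, the groups $L_\pm$ are transitive with subnormal point stabilisers $A_\pm$. We drop the sign when an argument applies to each side separately.

\subsection{Proof of Theorem~\ref{T3}}
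Necessity is Proposition~\ref{P2}. Conversely, take parallel series, and note that the index $|K_iA:K_{i-1}A|$ is the same on both sides.

Suppose that $K_i/K_{i-1}$ is a direct power of a nonabelian simple group $S$. It is then a product of minimal normal subgroups of $L/K_{i-1}$. By Lemma~\ref{L1}(d), the two groups $K_iA/K_{i-1}A$ are direct powers of $S$ of the same order.

Suppose instead that $K_i/K_{i-1}$ is a $p$-group, and refine it into chief factors of $L$. These have order $p$, so each contributes a factor of order $1$ or $p$ to an admissible series. The number of factors of order $p$ is the same on both sides. After deleting the trivial factors, we may apply Proposition~\ref{P1}.

Now let $L_\pm$ be nilpotent, and let $p_1,\dots,p_\ell$ be the primes dividing $|L_+||L_-|$. Let $K_i^\pm$ be the Hall $\{p_1,\dots,p_i\}$-subgroup of $L_\pm$. The length of its orbits is the $\{p_1,\dots,p_i\}$-part of the degree. So the series are parallel when the degrees are equal. Compatible groups always have the same degree, since $|H_+|=|H_-|$.\hfill\qed

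\subsection{Theorem~\ref{T2}: (i) implies (iii)}\label{Nec}
The operators $O_\Delta$ and $O^\Delta$ commute with direct powers. Moreover, a group and any of its powers have the same simple subnormal subgroups and the same simple quotients, up to isomorphism. Condition (C) concerns the simple quotients of $M$ modulo the normal closure of $M\cap A$, and this construction also commutes with powers. Hence (A), (B) and (C) hold for $L_\pm^n$ if and only if they hold for $L_\pm$. We may therefore assume that $L_+$ and $L_-$ are compatible.

Take parallel series by Proposition~\ref{P2}, and let $S_i$ be a simple group such that both groups $K_i^\pm/K_{i-1}^\pm$ are $\{S_i\}$-groups. By Lemma~\ref{L1}(a), all composition factors between $K_{i-1}A$ and $K_iA$ are isomorphic to $S_i$. Their number $w_i$ is the same on both sides. Summing over $i$ gives~(A).

Let $\Delta$ omit a composition factor of $L_+$. By Lemma~\ref{L1}(c), the set
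\[
 I=\{i : S_i\notin\Delta\text{ and }w_i>0\}
\]
is nonempty.

Let $i=\min I$. Lemma~\ref{L1}(c) gives $K_{i-1}\le O_\Delta(L)$. Since $K_i$ is not a $\Delta$-group, its image in $L/O_\Delta(L)$ is a nontrivial normal $\{S_i\}$-subgroup. Thus $L/O_\Delta(L)$ has a subnormal subgroup isomorphic to $S_i$. This holds on both sides, which proves~(B).

Now let $i=\max I$, and put $M=O^\Delta(L)$ and $B=K_{i-1}A$. Lemma~\ref{L1}(b) gives $M\le K_iA$, so $B\le MB\le K_iA$. A composition factor between $MB$ and $K_iA$ would be isomorphic to $S_i$. It would also lie in $\Delta$, because $L/M$ is a $\Delta$-group. Hence $MB=K_iA$. By Lemma~\ref{L1}(a), a composition series from $M\cap B$ to $M$ has $w_i>0$ factors, all isomorphic to $S_i$. Its penultimate term $N$ contains $M\cap A$ and satisfies $M/N\cong S_i$. This proves~(C).

\subsection{Four words}\label{Words}
Assume (A), (B) and (C). By (A) and Lemma~\ref{L1}(c), the groups $L_+$ and $L_-$ have the same set $\Sigma$ of composition factors. We may assume that $r=|\Sigma|\ge1$.

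A chief series of $L$ is admissible, and its nontrivial factors $K_jA/K_{j-1}A$ have the form $S^w$ with $S\in\Sigma$ and $w\ge1$. Record such a factor as a \emph{letter} of \emph{type} $S$ and \emph{weight} $w$. Reading from the bottom of the series, we obtain a \emph{word}. We shall find two words $u_+,v_+$ for $L_+$ and two words $u_-,v_-$ for $L_-$ with the following properties.
\begin{enumerate}[{\rm (W1)}]
\item For each $S\in\Sigma$, the total weight of the letters of type $S$ is positive and is the same in all four words.
\item The types make their first appearances in the same order in $u_+$ and $u_-$.
\item The types make their last appearances in the same order in $v_+$ and $v_-$.
\end{enumerate}
Property (W1) is automatic, since the total weight is $d_S(A,L)$.

To obtain (W2), put $\Delta_0=\emptyset$. If $\Delta_{i-1}\ne\Sigma$, use (B) to choose a simple group $S_i$ that is subnormal in both groups $L/O_{\Delta_{i-1}}(L)$, and put $\Delta_i=\Delta_{i-1}\cup\{S_i\}$. A subnormal $\Delta$-subgroup lies in $O_\Delta$, so $S_i\in\Sigma\setminus\Delta_{i-1}$. Hence the process ends with $\Delta_r=\Sigma$.

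Choose a minimal normal subgroup $J_i/O_{\Delta_{i-1}}(L)$ of $L/O_{\Delta_{i-1}}(L)$ that is a direct power of $S_i$. Let $u_\pm$ be the word of a chief series refining
\[
 1=O_{\Delta_0}(L)<J_1\le O_{\Delta_1}(L)<J_2\le\cdots\le O_{\Delta_r}(L)=L.
\]
We have $J_iA\ne O_{\Delta_{i-1}}(L)A$, since otherwise $J_i$ would be a $\Delta_{i-1}$-group by Lemma~\ref{L1}(a,c). So the first letter of $u_\pm$ with type outside $\Delta_{i-1}$ has type $S_i$. This gives~(W2).

To obtain (W3), put $\Gamma_0=\emptyset$. If $\Gamma_{i-1}\ne\Sigma$, put $M_i=O^{\Gamma_{i-1}}(L)$. By (C), there is $N_i\lhdeq M_i$ containing $M_i\cap A$ such that $M_i/N_i$ is a simple group $T_i$ independent of the sign. As $O^{\Gamma_{i-1}}(M_i)=M_i$, we have $T_i\in\Sigma\setminus\Gamma_{i-1}$. Put $\Gamma_i=\Gamma_{i-1}\cup\{T_i\}$.

Let $P_i$ be the core of $N_i$ in $L$. Then $M_i/P_i$ is a direct power of $T_i$, and so $O^{\Gamma_i}(L)\le P_i$. Let $v_\pm$ be the word of a chief series refining
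\[
 L=M_1>P_1\ge M_2>P_2\ge\cdots\ge M_r>P_r\ge1.
\]
We have $M_i\cap P_iA=P_i(M_i\cap A)\le N_i$, so $P_iA\ne M_iA$. Hence the last letter of $v_\pm$ with type outside $\Gamma_{i-1}$ has type $T_i$. This gives~(W3).

\subsection{Moving through the words in step}
A word with $\ell$ letters has $\ell+1$ \emph{places}: an initial place, a final place, and one between each two consecutive letters. We put tokens on the places of our four words. The words $u_+$ and $v_+$ form the positive side, and $u_-$ and $v_-$ form the negative side.

A \emph{move} of type $S$ selects some tokens, each standing immediately before a letter of type $S$, and advances each of them past that one letter. The \emph{weight} of the move on a side is the sum, over the selected tokens on that side, of the weights of the letters they pass. We require the weights on the two sides to be equal.

The argument for the next lemma is modelled on the reachability criterion for continuous Petri nets (see~\cite{FH}). The last part adapts it to every large integer $n$.

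\begin{lemma}\label{L3}
Assume {\rm (W1)--(W3)}. For all sufficiently large $n$, one can put $n$ tokens on the initial places of each side so that some sequence of moves takes every token to a final place.
\end{lemma}

\begin{proof}
We regard different occurrences of a letter as different letters, and write $w_a$ for the weight of the letter $a$. A family of integers $(g_a)$, indexed by the letters, is \emph{balanced} if, for each type $S$, the sum of $w_ag_a$ over the letters of type $S$ is the same on both sides. The numbers of tokens passing the letters during any sequence of moves form a balanced family.

\medskip\noindent\emph{Step 1: filling.}
Call a place \emph{accessible} if it is occupied after some sequence of moves, starting with finitely many tokens on the initial places. Sequences that use disjoint sets of tokens can be performed one after another. So all accessible places can simultaneously be given as many tokens as we wish.

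Let $a$ and $b$ be letters of the same type on opposite sides, and suppose that the places before them are accessible. Advancing $w_b$ tokens past $a$ and $w_a$ tokens past $b$ is a move. Hence the places after $a$ and $b$ are accessible too.

Let $S_1,\dots,S_r$ be the order of first appearance in (W2). We claim that the place before the first letter of type $S_i$ is accessible in both $u_+$ and $u_-$. This is clear for $i=1$. Suppose that it holds for $S_1,\dots,S_i$. By the previous paragraph, accessibility then propagates past every letter of one of these types, in any of the four words. In $u_\pm$, all letters before the first one of type $S_{i+1}$ have these types. The claim follows by induction, and so every place is accessible.

There is therefore a sequence of moves, starting from the initial places, after which every non-initial place is occupied. Let $x_a$ be the number of tokens that pass $a$ in this sequence.

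\medskip\noindent\emph{Step 2: emptying.}
Apply Step~1 to the reversed words, using (W3) in place of (W2), and then reverse time. We obtain a configuration in which every non-final place is occupied, and a sequence of moves taking all its tokens to final places. Let $y_a$ be the number of tokens that pass $a$ in this sequence.

\medskip\noindent\emph{Step 3: joining the two.}
Choose an integer $C$ larger than every $x_a+y_a$. We define two configurations, each with $C$ tokens on every word. In the configuration $X$, exactly $x_a$ tokens lie beyond each letter $a$. In the configuration $Y$, exactly $C-y_a$ tokens lie beyond each letter $a$. Every place is occupied in both. Step~1 reaches $X$ from the initial places, and Step~2 takes $Y$ to the final places. Put
\[
 f_a=C-x_a-y_a.
\]
Then $1\le f_a\le C$, and $(f_a)$ is balanced by (W1).

Suppose that every place holds at least $C$ tokens, and that $(g_a)$ is balanced with $0\le g_a\le C$. Select $g_a$ tokens immediately before each letter $a$, and advance the selected tokens one type at a time. This is a sequence of $r$ moves, which we call a \emph{round} with family $(g_a)$.

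Let $n=2C^2+e$ with $e\ge0$. Start with $C^2+e$ tokens on each of $u_\pm$, and $C^2$ tokens on each of $v_\pm$. Performing Step~1 a total of $C$ times gives the configuration $CX$, together with $e$ spare tokens on the initial place of each of $u_\pm$.

Next perform $C$ rounds with family $(f_a)$. After $t$ of them, the configuration is $(C-t)X+tY$ together with the spare tokens. Every place thus holds at least $C$ tokens, so the next round is possible. We arrive at $CY$ and the spare tokens.

Now let $g_a=1$ on the letters of $u_\pm$ and $g_a=0$ on the letters of $v_\pm$. This family is balanced by (W1). The net effect of a round with this family is to transfer one token from the initial place to the final place in each of $u_\pm$. Performing $e$ such rounds disposes of the spare tokens and leaves $CY$ intact. Finally, perform Step~2 a total of $C$ times.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{T2}}
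Clearly (ii) implies (i), and (i) implies (iii) by~\S\ref{Nec}. Assume (iii). Take the words of~\S\ref{Words}, and let $n$ be large enough for Lemma~\ref{L3}.

Each word comes from a chief series. After deleting the trivial factors, we have an admissible series whose terms correspond to the places of the word. Identify the $n$ tokens on the side of $L$ with the coordinates of $L^n$. A configuration then determines a normal subgroup
\[
 K=K^{(1)}\times\cdots\times K^{(n)}\lhdeq L^n,
\]
where $K^{(t)}$ is the term corresponding to the place of the $t$th token. At the start $K=1$, and at the end $KA^n=L^n$.

Suppose that a move of type $S$ and weight $w$ replaces $K$ by $K'$. Working in each coordinate, we see that $KA^n\lhdeq K'A^n$ and
\[
 K'A^n/KA^n\cong S^w.
\]
Both $S$ and $w$ are the same on the two sides. The moves of Lemma~\ref{L3} therefore give admissible series for $(L_+^n,A_+^n)$ and $(L_-^n,A_-^n)$ with the same factors in the same order. By Proposition~\ref{P1}, the groups $L_+^n$ and $L_-^n$ are compatible.\hfill\qed

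\subsection{Proof of Theorem~\ref{T1}}\label{Abstract}
Applying Theorem~\ref{T2} to the regular actions shows that (i), (ii) and (iv) are equivalent. For regular groups, corresponding factors of parallel series have the same order. Refining the series in Proposition~\ref{P2} therefore shows that (i) implies (iii); this is the condition of Sims.

Assume (iii). As in~\S\ref{Nec}, condition (iv) is unaffected by taking powers, so we may take $n=1$. Let $1=B_0\lhdeq\cdots\lhdeq B_\ell=L$ be the given composition series, with $B_i/B_{i-1}\cong S_i$ on both sides. Clearly (a) holds. Let $\Delta$ omit some $S_i$.

If $i$ is least with $S_i\notin\Delta$, then $B_i\cap O_\Delta(L)=B_{i-1}$. So the image of $B_i$ in $L/O_\Delta(L)$ is a subnormal subgroup isomorphic to $S_i$, which gives~(b).

If $i$ is greatest with $S_i\notin\Delta$, then $O^\Delta(L)=O^\Delta(B_i)$ by Lemma~\ref{L1}(b). This normal subgroup of $B_i$ is not contained in $B_{i-1}$, so it maps onto $S_i$. This gives~(c).\hfill\qed

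\medskip
In the following corollary, $F(G)$ is the Fitting subgroup of $G$ and $G^{\mathrm{ab}}=G/G'$.

\begin{corollary}\label{Cor}
Let $L_+$ and $L_-$ be soluble groups of the same order $m>1$. They have compatible powers if and only if
\begin{align*}
 \gcd\bigl(|F(L_+/O_\pi(L_+))|,\ |F(L_-/O_\pi(L_-))|\bigr)&>1,\\
 \gcd\bigl(|O^\pi(L_+)^{\mathrm{ab}}|,\ |O^\pi(L_-)^{\mathrm{ab}}|\bigr)&>1
\end{align*}
for every proper subset $\pi$ of the set of prime divisors of $m$. If $m=p^aq^b$ for primes $p$ and $q$, then only $\pi=\emptyset$ need be checked.
\end{corollary}

\begin{proof}
A group has a subnormal subgroup of order $p$ if and only if $p$ divides the order of its Fitting subgroup. It has a quotient of order $p$ if and only if $p$ divides the order of its abelianisation. So the first assertion restates Theorem~\ref{T1}. If $m=p^aq^b$ with $p\ne q$ and $a,b\ge1$, and $\pi=\{p\}$, then all four displayed groups are nontrivial $q$-groups. The case $\pi=\{q\}$ is symmetric.
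\end{proof}

\end{document}
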